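\documentclass[a4paper,abstracton]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{clm}{Claim}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{On symmetries of edge and vertex colourings of graphs with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner and Smith proved that, bicentred trees aside, every $k$-vertex colouring of a connected graph admits a less symmetric $k$-edge colouring. We show that for minimum degree $\delta\geq 3$ and large $k$, the number of edge colours needed is exactly
$\lceil (k+\frac{(\delta-1)(\delta-2)}{2\delta})^{2/\delta}\rceil$. If the vertex colouring is distinguishing, it is exactly $\lfloor k^{2/\delta}\rfloor+1$. Both results hold for graphs of any cardinality.

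For finite and countably infinite graphs we also show that $\lceil k^{2/\delta}\rceil+1$ colours suffice for every $k$. This is never more than one above the optimum.
\end{abstract}

\section{Introduction}

How many edge colours does it take to break all the symmetries that a given vertex colouring breaks? The question was first studied for \emph{distinguishing} colourings, those preserved by the identity alone. The least number of colours in such a vertex colouring is the \emph{distinguishing number} $D(G)$ of Albertson and Collins \cite{AC}. Its analogue for edges is the \emph{distinguishing index} $D'(G)$ of Kalinowski and Pil\'sniak \cite{KP}. Connected graphs on at least three vertices satisfy $D'(G)\leq D(G)+1$, see \cite{KP,IKPS,L}, and Alikhani and Soltani \cite{AS} removed the extra colour for finite graphs with a cycle.

Lehner and Smith \cite{LS} call one colouring \emph{less symmetric} than another if every automorphism preserving the first also preserves the second. They proved the following.

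\begin{thm}[\cite{LS}]\label{thm:LS}
Let $k\in\mathbb N$. In a connected graph other than a bicentred tree, every $k$-vertex colouring admits a less symmetric $k$-edge colouring.
\end{thm}

Later work has bounded $D'(G)$ in terms of the maximum degree \cite{IKPW}, settled the case of regular graphs \cite{KS}, and compared ordinary colourings with list colourings \cite{LWZ}. The maximum degree is not bounded in terms of $D(G)$, and to our knowledge Theorem~\ref{thm:LS} has remained the best comparison between vertex and edge colourings.

For minimum degree $2$ all $k$ colours may be needed, as one sees by joining two vertices by $k^\ell$ paths with $\ell$ inner vertices each, where $\ell$ is large. We show that from minimum degree $3$ onwards far fewer colours suffice, and we find out how many. Throughout, $\delta\geq3$ and $k\geq 2$ are integers and
\[
\tau=\frac{(\delta-1)(\delta-2)}{2\delta}.
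\]

\begin{thm}\label{thm:main}
Let $k$ be sufficiently large in terms of $\delta$. In a connected graph of minimum degree at least $\delta$, every $k$-vertex colouring admits a less symmetric edge colouring with $\lceil (k+\tau)^{2/\delta}\rceil$ colours. No smaller number suffices, even for finite graphs.
\end{thm}

For distinguishing colourings the answer is slightly different.

\begin{thm}\label{thm:dist}
Let $k$ be sufficiently large in terms of $\delta$. If $G$ is connected, has minimum degree at least $\delta$, and $D(G)\leq k$, then $D'(G)\leq\lfloor k^{2/\delta}\rfloor+1$. For no $k\geq2$ does a smaller bound hold, even for finite graphs.
\end{thm}

Our third result makes no assumption on $k$. Here, as everywhere, countable includes finite.

\begin{thm}\label{thm:all}
In a countable connected graph of minimum degree at least $\delta$, every $k$-vertex colouring admits a less symmetric edge colouring with $\lceil k^{2/\delta}\rceil+1$ colours.
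\end{thm}

For countable graphs, both optimal values therefore always lie between $\lfloor k^{2/\delta}\rfloor+1$ and $\lceil k^{2/\delta}\rceil+1$. In particular, three colours suffice as soon as $\delta\geq 2\log_2k$. For each $\delta$ there remain finitely many $k$ for which we do not close this gap of at most one, and for which we do not treat uncountable graphs.

The upper bounds are proved in Section~\ref{sec:proof} and the lower bounds in Section~\ref{sec:examples}. We borrow the use of random colourings from Russell and Sundaram \cite{RS}, and the recursive counting of inequivalent colourings from Arvind, Cheng and Devanur \cite{ACD}. The idea of recording the colour of a vertex on edges far below it in an infinite tree is taken from \cite{LS}.

\section{Preliminaries}

\subsection{Basic notions and tools}

Graphs are simple and may be infinite. Colourings need not be proper. We write $[k]=\{1,\dots,k\}$, and $N[x]$ for the closed neighbourhood of a vertex $x$. An edge \emph{leaves} a vertex set if exactly one of its ends lies in that set. Constants implied by the $O$-notation depend only on $\delta$.

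A rooted spanning tree is \emph{normal} if every edge of the graph joins a vertex to one of its ancestors. A countable connected graph has a normal spanning tree with any prescribed root \cite{D}. We also use the following three standard results.

\begin{description}
\item[Hall's theorem \cite{D}.] Let $m,m'$ be positive integers. Suppose that a finite bipartite graph has non-negative edge weights which sum to at least $m$ at each left vertex and to at most $m'$ at each right vertex. Then each left vertex can choose $m$ neighbours, with repetitions allowed, so that no right vertex is chosen more than $m'$ times.
\item[The local lemma \cite{AlS}.] Let finitely many events $A_i$ be determined by independent random variables, each event sharing variables with at most $d\geq1$ others. If $\mathbb P(A_i)\leq p_i\leq 1/(4d)$ for all $i$, then with probability at least $\prod_i(1-2p_i)$ none of them occurs.
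\item[Siegel's theorem \cite{Si}.] If $P\in\mathbb Z[x]$ has degree at least $3$ and no repeated root, then $y^2=P(x)$ has only finitely many integer solutions.
\end{description}

\begin{lem}\label{lem:gap}
Let $\sigma\in\{0,\tau\}$ and $q=\lfloor(k+\sigma)^{2/\delta}\rfloor+1$. Then $q^\delta-(k+\sigma)^2\to\infty$ as $k\to\infty$. If $\sigma=\tau$, then also $q=\lceil(k+\tau)^{2/\delta}\rceil$ and $(k+\tau)^2-(q-1)^\delta\to\infty$.
\end{lem}

\begin{proof}
The rational number $\tau=(\delta-3)/2+1/\delta$ is not an integer, so neither is $(k+\tau)^2$. This gives the formula for $q$ and shows that both differences are positive. The number $y=\delta(k+\sigma)$ is an integer, and for each integer $j\neq0$ the equation $y^2=\delta^2x^\delta+j$ has finitely many integer solutions. Hence each difference is below any given bound for only finitely many $k$.
\end{proof}

\subsection{Encodings}

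Let a group $\Gamma$ act on sets $A$ and $B$. We write $A\succeq B$ if there is an equivariant surjection, called a \emph{decoder}, from an invariant subset of $A$ onto $B$. An orbit \emph{covers} another if some point stabiliser of the first is contained in a point stabiliser of the second. Thus $A\succeq B$ holds if and only if the orbits of $B$ can be assigned distinct orbits of $A$ which cover them. A \emph{free} orbit, one with trivial stabilisers, covers every orbit. We write $mA$ for the disjoint union of $m$ copies of $A$.

The relation $\succeq$ is transitive and compatible with direct products. Moreover, $A\succeq B$ implies $A^n\succeq B^n$ for the wreath product $\Gamma\wr S_n$.

When we encode the colourings of many parts of a graph, we always choose one decoder for each isomorphism type of part. An automorphism which permutes the parts and preserves the encoded colourings then preserves the decoded ones.

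\begin{lem}\label{lem:sym}
Let $1\leq h\leq n$ and $\mu\geq2K\geq 2$ be integers. There is a finite $S_n$-set $Y$ with
\[
[\mu]^n\succeq\binom\mu hY\qquad\text{and}\qquad\binom{K+h-1}{h}Y\succeq[K]^n.
\]
\end{lem}

\begin{proof}
Every orbit in $[K]^n$ contains exactly one non-decreasing sequence. The \emph{type} of the orbit is the set of positions in $[n-1]$ at which this sequence increases. There are $\binom K\ell$ orbits of each type of size $\ell-1$, and an orbit covers every orbit whose type is contained in its own. The same applies to $[\mu]^n$.

Let $Y$ contain one orbit of each type of size $h-1$, and $y_\ell=\lceil\binom K\ell/\binom Kh\rceil$ orbits of each type of size $\ell-1$ for $h<\ell\leq K$. For these $\ell$, the ratio $\binom\mu\ell/\binom\mu h$ is at least $1$ and at least $2\binom K\ell/\binom Kh$. It is therefore at least $y_\ell$, which gives the first relation.

For the second, extend each type of size at most $h-1$ to one of size $h-1$. Each of the latter then has to cover at most $\sum_i\binom{h-1}{i}\binom K{i+1}=\binom{K+h-1}{h}$ orbits. The larger types are covered by the choice of $y_\ell$.
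\end{proof}

The colours of vertices of infinite degree are cheap to encode.

\begin{lem}\label{lem:infdeg}
Let $I$ be the set of vertices of infinite degree in a graph $G$, and let $c\colon I\to[k]$. There is a $3$-edge colouring of $G$ whose stabiliser preserves $c$.
\end{lem}

\begin{proof}
Take a maximal family of disjoint connected subgraphs of $G[I]$ in which every vertex $x$ has degree $c(x)$, and colour their edges blue. Let $J_0$ be the set of remaining vertices of $I$. Let $J_{\alpha+1}$ consist of the vertices of infinite degree in $G[J_\alpha]$, and take intersections at limit ordinals. The sets $J_\alpha$ are eventually empty, because in a subgraph with all degrees infinite we could greedily grow a tree and add it to the family.

Each $x\in J_\alpha\setminus J_{\alpha+1}$ lies on infinitely many edges leaving $J_\alpha$. None of them is blue, and none plays the same role for its other end. Colour exactly $c(x)$ of them red, and colour all remaining edges white. An automorphism preserving this colouring preserves every $J_\alpha$, and hence $c$.
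\end{proof}

\section{Proof of the main results}\label{sec:proof}

For large $k$, an edge at a vertex of degree greater than $\delta$ can hold much more information than we need. The difficulty in Theorems~\ref{thm:main} and~\ref{thm:dist} thus lies in the regions where all degrees equal $\delta$, and there we count orbits. Theorem~\ref{thm:all} has a separate proof, given in Sections~\ref{sec:pieces} and~\ref{sec:all}.

\subsection{Regions of bounded degree}

In this subsection and the next, $k$ is large, $\sigma\in\{0,\tau\}$, and $q$ is as in Lemma~\ref{lem:gap}. Then $q^\delta\sim k^2$, so $q=o(k)$, and
\begin{equation}\label{eq:gap}
q^{\delta/2}\geq k\exp(\sigma/k+\omega/k^2)\qquad\text{for some }\omega=\omega(k)\to\infty.
\end{equation}

Let $R$ be a connected graph with $n<\infty$ vertices and maximum degree at most $\delta$. Assume that $b=\sum_x(\delta-d_R(x))$ is positive. Vertices of degree $\delta$ are \emph{inner}, and the others are \emph{outer}. Fix an outer vertex $r$, and let $\Gamma$ be its stabiliser in $\Aut R$.

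Two inner vertices are \emph{twins} if their transposition is an automorphism. This partitions $V(R)$ into \emph{classes}, each of which is a clique or an independent set; outer vertices are singletons. As $R$ is neither $K_{\delta+1}$ nor $K_{\delta,\delta}$, every class has at most $\delta-1$ elements. Let $t$ be the number of pairs of twins, and let $t'$ be the number of adjacent such pairs.

For $\delta=3$, a \emph{bud} consists of adjacent twins $x,x'$ and non-adjacent twins $y,y'$ with $xy\in E(R)$. It has exactly one neighbour outside, its \emph{stalk}. Let $g$ be the number of buds.

The first lemma explains the constant $\tau$.

\begin{lem}\label{lem:twins}
If $\delta\geq4$, then $t+\eta t'\leq\tau n$ for some $\eta=\eta(\delta)>0$. If $\delta=3$, then $3t+t'-g\leq n+2$.
\end{lem}

\begin{proof}
Call a class \emph{full} if it has $\delta-1$ elements. No vertex is adjacent to two full classes other than its own.

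Let $\delta\geq4$. Give each vertex in a class of size $a$ the charge $2\tau+1-a=\delta-2+2/\delta-a$. The total charge is $2\tau n-2t$. A full class has charge $-2\tau$, a singleton has charge $2\tau$, and every vertex outside the full classes has charge at least $2/\delta$. Let $Z$ be a full class. The set $N$ of its outside neighbours is a union of classes, and we find charge to pay for $Z$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ is independent and $N$ contains a singleton, then this singleton supplies $2\tau$.
\item If $Z$ is independent and $N$ contains no singleton, then $|N|=\delta$ and the classes in $N$ have sizes between $2$ and $\delta-2$. The squares of these sizes sum to at most $(\delta-2)^2+4$. Hence $N$ has charge at least $2\delta-6>2\tau$.
\item If $Z$ is a clique, then $|N|=2$. If $N$ consists of singletons, then it has charge $4\tau$.
\item Otherwise $Z$ is a clique and $N$ is a pair of non-adjacent twins. Their only further neighbour $z$ is a singleton which is adjacent to no full class. At most $\delta/2$ full classes lead to the same $z$. So $N$ and $z$ can supply $2(2\tau-1)+4\tau/\delta>2\tau$.
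\end{enumerate}
No charge is claimed twice, and there is a surplus in all cases except (a). We can therefore redistribute the charge so that it is non-negative everywhere, and at least a positive constant depending on $\delta$ at each vertex with an adjacent twin. There are at least $t'/\delta$ such vertices, and the assertion follows.

Now let $\delta=3$. Group each pair of twins with the pair adjacent to it, if there is one, and with all singletons adjacent to these pairs. Each remaining singleton forms its own group. As $R\neq K_4$, the possible groups are the following.
\begin{center}
\begin{tabular}{l|ccc}
group&pairs&singletons&leaving edges\\\hline
one singleton&0&1&$\leq3$\\
one independent pair&1&3&$\leq3$\\
one adjacent pair&1&2&$\leq2$\\
two independent pairs&2&2&$\leq2$\\
a bud and its stalk&2&1&$\leq1$
\end{tabular}
\end{center}
If a group is left by $d$ edges, then its number of singletons minus its number of pairs is at least $d-2$. For the $t'-g$ groups in the third row it is at least $d-1$. Since $R$ is connected, the numbers $d-2$ sum to at least $-2$. Thus $(n-2t)-t\geq t'-g-2$.
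\end{proof}

\begin{lem}\label{lem:edges}
A uniformly random $q$-edge colouring $f$ of $R$ has trivial stabiliser in $\Gamma$ with probability at least $\exp(-O(t'q/k^2+n/k^2+b))$.
\end{lem}

\begin{proof}
Let $A_x$ be the event that some $\gamma\in\Gamma$ moves $x$, fixes a neighbour of $x$, and satisfies $f(\gamma e)=f(e)$ for all edges $e$ meeting $N[x]$. If no $A_x$ occurs, then the stabiliser is trivial. Each $A_x$ depends only on edges within bounded distance of $x$, and involves only $O(1)$ different restrictions of automorphisms.

Fix $x$ and $\gamma$ as above. If an edge set $F$ contains no complete $\gamma$-orbit, then $f(\gamma e)=f(e)$ holds for all $e\in F$ with probability $q^{-|F|}$. Let $F$ consist of all edges at $x$, except that we omit $xx'$ if $\gamma$ swaps $x$ with a neighbour $x'$. Then $F$ is non-empty and contains no complete orbit, so $\mathbb P(A_x)=O(1/q)$.

For all but $O(b)$ vertices $x$, the set $N[x]$ consists of inner vertices. In this case $|F|=\delta$ unless $\gamma$ swaps $x$ with a neighbour $x'$, and then $|F|=\delta-1$. If this neighbour is not a twin of $x$, then $x$ has a neighbour $y\neq x'$ which is not adjacent to $x'$, and $\gamma$ moves $y$. Choose a neighbour $z\notin\{x,\gamma y\}$ of $y$. The edge $yz$ is moved by $\gamma$ and avoids $x$ and $x'$, so it can be added to $F$.

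For these vertices we conclude that $\mathbb P(A_x)=O(q^{1-\delta})$ if $x$ has an adjacent twin, and $\mathbb P(A_x)=O(q^{-\delta})$ otherwise. The local lemma completes the proof.
\end{proof}

If $\sigma=\tau$, let $\cV(R)$ be the set of all $k$-vertex colourings of $R$. If $\sigma=0$, let it consist of those which are preserved by no non-trivial automorphism fixing all outer vertices.

\begin{lem}\label{lem:vertices}
The number of $\Gamma$-orbits on $\cV(R)$ is at most
\[
\frac{k^n}{|\Gamma|}\exp\bigl(\pm t/k+O(n/k^2+b)\bigr),
\]
where the sign is $+$ if $\sigma=\tau$ and $-$ if $\sigma=0$.
\end{lem}

\begin{proof}
Let $\sigma=\tau$, and let $P(\gamma)$ be the probability that $\gamma$ preserves a random vertex colouring. By Burnside's lemma there are $k^n|\Gamma|^{-1}\sum_\gamma P(\gamma)$ orbits. Call $\gamma\neq1$ \emph{elementary} if it permutes the components of the subgraph induced by its support transitively. Every element of $\Gamma$ is a product of elementary ones with disjoint supports, and $P$ is multiplicative on such products. Hence
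\[
\sum_{\gamma\in\Gamma}P(\gamma)\leq\exp\Bigl(\sum_{\gamma\text{ elementary}}P(\gamma)\Bigr).
\]
Let $\gamma$ be elementary with support of size $j$. Some fixed vertex is adjacent to one component of the support, and hence to all of them. So the support is covered by a walk of length $2j$ which starts at this vertex and visits no other fixed vertex. The walk and its image determine $\gamma$. Thus there are at most $n\delta^{4j}$ such $\gamma$, each with $P(\gamma)\leq k^{-\lceil j/2\rceil}$. Those with $j\geq3$ contribute $O(n/k^2)$, and the transpositions contribute at most $(t+O(b))/k$.

Let $\sigma=0$. Twins now have different colours, so $|\cV(R)|\leq k^ne^{-t/k}$. The stabiliser $\Gamma_c$ of any $c\in\cV(R)$ acts faithfully on the outer vertices, so its order divides $b!$. This order has no prime factor greater than $\delta$, because an element of such a prime order would fix all neighbours of each fixed vertex. Every prime divides $b!$ at most $b$ times, whence $|\Gamma_c|\leq e^{O(b)}$. The number of orbits is $\sum_c|\Gamma_c|/|\Gamma|$, and the bound follows.
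\end{proof}

For a constant $A\geq1$, let $\cE(R)$ be the set of all $q$-edge colourings of $R$ together with, at each outer vertex $x$, a word of length $\delta-d_R(x)$ over an alphabet of size $\lceil A\sqrt q\rceil$. Then $|\cE(R)|\geq A^bq^{\delta n/2}$.

\begin{prp}\label{prp:region}
There is $A=A(\delta)$ such that, for $k$ sufficiently large in terms of $\delta$, we have $\cE(R)\succeq\cV(R)$ as $\Gamma$-sets.
\end{prp}

\begin{proof}
Divide the number of free orbits in $\cE(R)$ by the number of all orbits in $\cV(R)$. By \eqref{eq:gap} and the last two lemmas, the quotient is at least
\begin{equation}\label{eq:ratio}
A^b\exp\Bigl(\frac{\sigma n\mp t}{k}+\frac{\omega n}{k^2}-O\Bigl(\frac{t'q}{k^2}+\frac n{k^2}+b\Bigr)\Bigr).
\end{equation}
If $\sigma=0$, the first numerator is $t\geq t'$. If $\sigma=\tau$ and $\delta\geq4$, it is $\tau n-t\geq\eta t'$. Since $q=o(k)$ and $\omega\to\infty$, the expression is at least $1$ when $A$ and $k$ are large, as required.

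This leaves the case $\sigma=\tau$ and $\delta=3$, in which we encode the buds first. The group $\langle(x\,x'),(y\,y')\rangle$ acts on the colourings of the seven edges meeting a bud. It has $(q^7-q^5-2q^4+2q^3)/4$ free orbits, and $(q^5-q^3)/2$ orbits with stabiliser $\langle(x\,x')\rangle$. On the vertex colourings of the bud it has $\binom{k+1}2^2$ orbits, and $(x\,x')$ acts trivially on $k\binom{k+1}2$ of them. Let $W$ consist of $q^2$ free orbits and one orbit with stabiliser $\langle(x\,x')\rangle$, and put
\[
\mu=\Bigl\lfloor\frac{q^5-q^3-2q^2+2q}4\Bigr\rfloor,\qquad K=\Bigl\lceil\binom{k+1}2^2\Big/(q^2+1)\Bigr\rceil=o(k^3).
\]
Then the edge colourings of the bud encode $\mu W$, and $KW$ encodes its vertex colourings. The terms of relative order $q^{-2}$ in $\mu$ and $K$ cancel, giving
\begin{equation}\label{eq:bud}
\mu/K=q^7k^{-4}\exp\bigl(-2/k+O(k^{-2})\bigr).
\end{equation}

Delete all buds to obtain a connected graph $R'$. The group $\Gamma'$ induced on $R'$ consists of the automorphisms which preserve $r$ and the set of stalks. Obtain $\cE'$ from $\cE(R)$, and $\cV'$ from $\cV(R)$, by replacing the colouring of each bud with a label on its stalk, taken from $[\mu]$ and $[K]$ respectively. Then $\cE(R)\succeq W^g\times\cE'$ and $W^g\times\cV'\succeq\cV(R)$. So it suffices to show that $\cE'\succeq\cV'$ as $\Gamma'$-sets.

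We let the words inner, outer and twin keep their meaning in $R$. The proofs of Lemmas~\ref{lem:edges} and~\ref{lem:vertices} then apply to the labelled colourings of $R'$, with $t'-g$ and $t-2g$ in place of $t'$ and $t$. In the first proof, we also require in $A_x$ that the labels in $N[x]$ be preserved. If $\gamma$ moves a stalk in $N[x]$, this has probability at most $1/\mu=O(q^{-3})$. If not, the moved vertices $x,x',y$ used there have all their edges in $R'$, and nothing changes. In the second proof, the only new transpositions are those of two stalks. There are $O(n)$ of them, each with $P(\gamma)=O(k^{-2})$.

By \eqref{eq:bud}, the quotient of the orbit numbers for $\cE'$ and $\cV'$ is thus bounded below by \eqref{eq:ratio}, with $t'-g$ in place of $t'$. Lemma~\ref{lem:twins} gives $\tau n-t\geq(t'-g-2)/3$, and we conclude as before.
\end{proof}

The conclusion of Proposition~\ref{prp:region} also holds if $R$ is infinite. Indeed, combine one proper $2\delta$-edge colouring with each of the $2^{\aleph_0}$ possible $2$-edge colourings. As $\Gamma$ fixes $r$, the results lie in distinct free orbits, and there are only $2^{\aleph_0}$ vertex colourings.

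\subsection{A large number of colours}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:dist}]
Let $c$ be a $k$-vertex colouring of $G$. Take $\sigma=\tau$ for Theorem~\ref{thm:main}. For Theorem~\ref{thm:dist}, take $\sigma=0$ and let $c$ be distinguishing. We construct a less symmetric $q$-edge colouring.

Let $B$ be the set of vertices of degree greater than $\delta$, and let $I\subseteq B$ contain those of infinite degree. If $B$ is empty, take a proper $2\delta$-edge colouring and give two adjacent edges two new colours. The result is distinguishing, so we may assume that $B\neq\emptyset$.

We first put labels on the halves of the edges meeting $B$. For $x\in B\setminus I$, write $c(x)$ as a word of length $\delta+1$ over an alphabet of size $\lceil k^{1/(\delta+1)}\rceil$. Put each letter, together with its position, on a separate half-edge at $x$.

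In each component $R$ of $G-B$ choose an outer vertex $r$. The restriction of $c$ to $R$ lies in $\cV(R)$, because an automorphism of $R$ which fixes all outer vertices extends to $G$ by the identity. Encode this restriction by an element of $\cE(R)$, and colour the edges of $R$ accordingly. An outer vertex $x$ has $\delta-d_R(x)$ edges to $B$. On their halves at $x$ put the letters of the word at $x$, each with its position and with a bit saying whether $x=r$. All other half-edges are left blank.

Next choose a normal spanning tree in every component of the locally finite graph $G[B\setminus I]$. For each edge meeting $B$ we record
\begin{itemize}
\item whether it belongs to one of these trees, and whether it meets one of their roots,
\item its colour in the colouring given by Lemma~\ref{lem:infdeg}, and
\item the labels of its two halves, ordered by the degrees of the ends, or by their depths in the tree if the degrees are finite and equal.
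\end{itemize}
If both degrees are infinite, then both labels are blank and their order is irrelevant. As $k^{1/(\delta+1)}=o(\sqrt q)$, there are $O(k^{1/(\delta+1)}\sqrt q)=o(q)$ possible records. We use them as the colours of these edges.

Let $\gamma$ preserve the resulting colouring. The roots of the trees are the only vertices of $B\setminus I$ all of whose edges meet such a root. Hence $\gamma$ preserves the roots, the depths, and so the labels of all half-edges. It follows that $\gamma$ preserves $c$ on $B\setminus I$, and by the choice of decoders also on $G-B$. By Lemma~\ref{lem:infdeg} it preserves $c$ on $I$.
\end{proof}

\subsection{Finite pieces}\label{sec:pieces}

We turn to Theorem~\ref{thm:all}. Bicentred trees have leaves, so Theorem~\ref{thm:LS} settles the case $k=2$. Let $k\geq3$, and put $s=\lceil k^{2/\delta}\rceil$ and $a=\delta-2$. We may increase $k$ to $\lfloor s^{\delta/2}\rfloor$. Then $s\geq2$ and $k\geq4$, and if $\delta=3$ then $s\geq3$ and $k\geq5$. Moreover,
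\begin{equation}\label{eq:key}
k+a\leq(s+1)s^{a/2}.
\end{equation}
This follows from $a\leq s^{a/2}$ unless $(s,a)=(2,3)$, in which case it reads $8\leq3\sqrt8$.

Our edge colours are the \emph{ordinary} colours $1,\dots,s$ and one further colour $*$. Fix a finite vertex set $U$. On edges leaving $U$ we allow only $*$ and the ordinary colours $1,\dots,\lceil\sqrt s\rceil$.

Let $X$ be a finite set of vertices of finite degree, disjoint from $U$. If $X$ is non-empty and connected, we call it a \emph{piece}. Let $\Gamma(X)$ be the group of automorphisms of $G$ fixing every vertex outside $X$. For $v\notin X$, let $\cE(X,v)$ be the set of those colourings of the edges meeting $X$ in which
\begin{itemize}
\item the $*$-edges form a forest, and
\item each component of $G[X]$ is left by at most one $*$-edge, and any such edge ends in $v$.
\end{itemize}
Writing $d_X(u)$ for the number of neighbours of $u$ in $X$, put
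\[
L(X)=\prod_{u\notin X\cup U}s^{\min\{\delta-1,\,d_X(u)\}/2}.
\]
One may think of $L(X)$ as the room which $X$ must leave for the colours of its neighbours. We call $(X,v)$ \emph{good} if there are a finite $\Gamma(X)$-set $W$ and integers $K,\mu$ such that
\[
\cE(X,v)\succeq\mu W,\qquad KW\succeq[k]^X,\qquad K\geq k,\qquad\mu\geq L(X)(K+a).
\]

\begin{lem}\label{lem:piece}
If $C$ is a piece and $v\notin C$ has a neighbour in $C$, then $(C,v)$ is good. If $v\notin U$, we may also require that $\mu\geq2K$.
\end{lem}

\begin{proof}
We use induction on $|C|$. Let $w\in C$ be a neighbour of $v$ and let $X=C\setminus\{w\}$. Write $\Gamma=\Gamma(C)$ and $\Lambda=\Gamma_w=\Gamma(X)$. The orbit $\Omega=\Gamma w$ consists of neighbours of $v$; let $m=|\Omega|$. Let $p$ be the number of ordinary colours allowed on $vw$. Let $\Pi$ be the number of ways to give ordinary colours to the other edges which leave $C$ at $w$, and put $z=\Pi L(X)/L(C)$.

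Each of these other edges contributes a factor of at least $\sqrt s$ to $z$, and $w$ contributes $s^{\min\{\delta-1,d_X(w)\}/2}$. As $w$ has degree at least $\delta$, the product of these factors is at least $s^{(\delta-1)/2}$. The vertex $v$ contributes $1$ if $v\in U$ or $m\geq\delta$, and at least $s^{-1/2}$ in any case. Hence
\begin{equation}\label{eq:z}
z\geq s^{a/2},\qquad\text{and}\qquad z\geq s^{(a+1)/2}\ \text{ if $v\in U$ or $m\geq\delta$}.
\end{equation}
We have $p=s$ if $v\notin U$, and $p\geq\sqrt s$ otherwise. So \eqref{eq:key} yields
\begin{equation}\label{eq:pz}
(p+1)z\geq k+a.
\end{equation}
If $X$ is empty, this shows that $(C,v)$ is good, with $W$ a point, $K=k$ and $\mu=(p+1)\Pi$. In the next three claims $X$ is non-empty.

\begin{clm}
The pair $(X,w)$ is good.
\end{clm}

Let $X_0$ be the union of a $\Lambda$-orbit of components of $G[X]$. Suppose that it consists of $n$ copies of a piece $C_0$, so that $\Gamma(X_0)=\Gamma(C_0)\wr S_n$. Take $W,K,\mu$ for $(C_0,w)$ by induction, with $\mu\geq2K$. Put $L=L(C_0)\geq\sqrt s$ and $h=\min\{n,a+1\}$. Then $L(X_0)\leq L^h$. With $K^*=\binom{K+h-1}{h}\geq k$, Lemma~\ref{lem:sym} gives
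\[
\cE(X_0,w)\succeq[\mu]^n\times W^n\succeq\binom\mu h(Y\times W^n),\qquad K^*(Y\times W^n)\succeq[K]^n\times W^n\succeq[k]^{X_0}.
\]
So $(X_0,w)$ is good once we have checked the second inequality in
\[
L^{-h}\binom\mu h\geq\frac1{h!}\prod_{i=0}^{h-1}(K+a-i/L)\geq K^*+a.
\]
For $h=1$ it is an equality. For $2\leq h\leq a$, the middle term is at least $\binom{K+a}h=\binom{K+a-1}h+\binom{K+a-1}{h-1}\geq K^*+a$. For $h=a+1$, it is at least $K^*(1+a(1-1/L)/K)$, so we need $(1-1/L)K^*/K\geq1$. If $a=1$, then $L\geq\sqrt3$ and $K^*/K\geq5/2$. If $a\geq2$, then $L\geq\sqrt2$ and $K^*/K\geq(K+1)(K+2)/6\geq5$. Both suffice.

Finally, $\Lambda$, $\cE(X,w)$ and $[k]^X$ are direct products over the sets $X_0$, and $L(X)\leq\prod L(X_0)$. Since $\prod(K^*+a)\geq\prod K^*+a$, the claim follows.

\medskip
Let $W',K',\mu'$ witness that $(X,w)$ is good. From now on $W$ denotes the $\Gamma$-set induced from $W'$. It has one orbit $\Gamma/H$ for each orbit $\Lambda/H$ of $W'$. Put
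\[
\alpha=\frac{k+m-1}m,\qquad\beta=\max\Bigl\{1,\frac{p+1}m\Bigr\},\qquad K=\lceil\alpha K'\rceil,\qquad\mu=\lfloor\beta\Pi\mu'\rfloor.
\]

\begin{clm}
We have $KW\succeq[k]^C$ and $\cE(C,v)\succeq\mu W$.
\end{clm}

Assign to each $\Lambda$-orbit in $[k]^X$ an orbit of $W'$ covering it, using each orbit of $W'$ at most $K'$ times. Given a $\Gamma$-orbit in $[k]^C$, choose an element $c$ of it uniformly at random and restrict $c$ to $X$. This leads to a random orbit of $W$, which covers the given orbit. Summed over all $\Gamma$-orbits, the probability of obtaining the $\Lambda$-orbit of a given $c'\in[k]^X$ is
\[
\sum_c\frac{|\Lambda c|}{|\Gamma c|}=\frac1m\sum_c|\Gamma_cw|\leq\frac1m\sum_c|\{x\in\Omega:c(x)=c(w)\}|=\alpha,
\]
where $c$ runs through the $k$ extensions of $c'$. So each orbit of $W$ receives total weight at most $K$, and Hall's theorem gives the first relation.

Each orbit of $W'$ is covered by $\mu'$ orbits of $\cE(X,w)$ reserved for it alone. Take a representative $f'$ of each of these, and extend it to colourings $f\in\cE(C,v)$ as follows. Give $vw$ either the colour $*$, or an ordinary colour which appears on no other edge from $v$ to $\Omega$. Give ordinary colours to the remaining edges. The other edges from $v$ to $\Omega$ are not $*$-edges, so $\Gamma_f$ fixes $w$. Hence $\Gamma_f=\Lambda_{f'}$, and the orbit of $f$ covers the corresponding orbit of $W$.

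Give $f$ the weight $1$ if $f(vw)=*$, and the weight $1/m$ otherwise. All these extensions lie in distinct $\Lambda$-orbits. A $\Gamma$-orbit therefore contains at most $m$ of them, and if it contains one of weight $1$, then it contains no other. So its total weight is at most $1$. Each orbit of $W$ receives weight at least $\Pi\mu'(1+\max\{0,p-m+1\}/m)\geq\mu$. Hall's theorem gives the second relation.

\begin{clm}
We have $K\geq k$ and $\mu\geq L(C)(K+a)$.
\end{clm}

The first inequality holds because $\alpha\geq1$. For the second, we show that $\beta z\geq\alpha$. If $m<\delta$, this follows from \eqref{eq:pz}. If $m\geq\delta$, then $z\sqrt s\geq k$ and $z\geq\sqrt s$ by \eqref{eq:z}. As $m\beta\geq\sqrt s+1$, we get
\[
m\beta z\geq k+\sqrt s\,(m\beta-\sqrt s)\geq k+m\beta-1\geq m\alpha.
\]
It follows that
\[
\mu/L(C)\geq\beta z(K'+a)-1\geq K+\beta za-2,
\]
so it is enough that $(\beta z-1)a\geq2$. If $a\geq2$, then $z\geq2$. If $a=1$, then either $m\leq2$ and $\beta z\geq\alpha\geq3$, or $m\geq3$ and $z\geq s\geq3$. This proves the claim, and so $(C,v)$ is good.

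\medskip
It remains to see that $\mu\geq2K$ if $v\notin U$. If $d_C(v)\geq2$, then $L(C)\geq s\geq2$ and we are done. Otherwise $m=1$. Then $K=kK'$ and $\mu=(s+1)\Pi\mu'$, where we put $K'=\mu'=1$ if $X$ is empty. Thus $\mu/K\geq(s+1)zL(C)/k\geq(s+1)/\sqrt s\geq2$.
\end{proof}

\subsection{An arbitrary number of colours}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $c$ be the given colouring, and take a normal spanning tree of $G$.

First suppose that every vertex has a child. Colour the edges outside the tree with $*$, and treat the tree much as in \cite{LS}. The edges at the root get colour $1$, and the edges from a vertex of odd depth to its children get colour $2$. For $j\geq0$ and $l\in[k]$, the edges from a vertex of depth $2(jk+l)$ to its children get colour $1$ if its ancestor of depth $j$ has colour $l$, and colour $2$ otherwise. The root is the only vertex on no edge of colour $2$. Hence the stabiliser of this colouring fixes the root, preserves the tree, and preserves $c$.

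We may thus assume that some vertex $v_0$ has no child. All its neighbours lie on the path $v_0v_1v_2\dots$ to the root. Choose neighbours $v_i,v_j$ with $1<i<j$. If $\delta\geq4$, choose them so that there is a further neighbour $v_l$ with $l>j$. If $\delta=3$, put $l=j$. Let $U=\{v_0,\dots,v_l\}$. Give the colour $*$ to the path $v_0\dots v_l$, to $v_0v_i$, and if $\delta\geq4$ also to $v_0v_l$. Give $v_0v_j$ the colour $1$, and all other edges inside $U$ the colour $2$.

An automorphism of $G[U]$ preserving these colours fixes $v_0$ and $v_j$, as they are the ends of the only edge of colour $1$ and have different $*$-degrees. It fixes $v_i$, the only other vertex of $*$-degree $3$. It then fixes the $*$-paths between these three vertices, so it is the identity.

In each component of $G-U$ take a normal spanning tree rooted at a neighbour of $U$, and regard one of the root's neighbours in $U$ as its parent. For $x\notin U$, let $C_x$ consist of $x$ and its descendants. Every edge leaving $C_x$ ends in $U$ or in an ancestor of $x$. The \emph{spine} is the set of those $x$ for which $C_x$ is infinite. Deleting $U$ and the spine leaves components which are pieces, and from now on the word refers to these. Order the neighbours of each piece by listing those in $U$ by index, followed by those in the spine by depth. The last neighbour is the \emph{parent} of the piece.

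Let $x$ be in the spine. If more than one edge leaves $C_x$, give the colour $*$ to the edge from $x$ to its parent. The \emph{slots} of $x$ are the uncoloured edges which leave $C_x$ at $x$, and the pieces with parent $x$. Each slot will hold a letter from $\{1,2\}$. For an edge, the letter is its colour. For a piece $C$ with parent $x$, Lemma~\ref{lem:piece} gives $\cE(C,x)\succeq2[k]^C$, and we colour the edges meeting $C$ so as to encode both $c|_C$ and the letter. For a piece with parent in $U$ we encode only $c|_C$. Decoders are chosen according to the isomorphism type of the piece with its ordered list of neighbours, those in $U$ being marked.

Note that for every $y$ in the spine, some vertex of $C_y$ has a slot. Otherwise $C_y$ would lie in the spine and be left only by the edge from $y$ to its parent, and this edge would be a slot.

We now choose the letters. Represent the colours in $[k]$ by distinct words of length $k$ over $\{1,2\}$. For $x$ in the spine, let $\pi(x)$ be the concatenation of the words for the colours along the path from the root of its tree to $x$. Suppose that $x$ is the $n$-th vertex with a slot on this path. If $x$ has a child in the spine, put the $n$-th letter of $\pi(x)$ in all its slots. If not, then $x$ is the parent of infinitely many pieces. In this case we put the letter $1$ in a finite number of its slots, this number coding $\pi(x)$, and the letter $2$ in the others.

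The colour of a spine vertex $x$ can be recovered from the rooted spine and the letters. If some spine vertex $y\in C_x$ has no child in the spine, we read it from $\pi(y)$. Otherwise there is a ray from the root through $x$ on which infinitely many vertices have slots, and their letters begin with $\pi(x)$.

All edges are now coloured; call the colouring $f$. Each component of $G-U$ contains no $*$-cycle and is left by at most one $*$-edge. If $\delta\geq4$, then $U$ is the set of vertices on $*$-cycles, and we put $c'=f$. If $\delta=3$, then $s>\lceil\sqrt s\rceil$, and we obtain $c'$ from $f$ by replacing $*$ with $s$ on the edges leaving $U$. Then $U$ is the vertex set of the only $*$-component of $c'$ which contains a cycle.

In both cases an automorphism $\gamma$ preserving $c'$ preserves $U$. Hence it fixes $U$ pointwise and preserves $f$. We show by induction on $d$ that it permutes the spine vertices of depth $d$. Their sets $C_x$ are the infinite components left after deleting $U$ and the spine vertices of smaller depth. Within $C_x$, the vertex $x$ is the end of the only edge, or else of the only $*$-edge, leaving $C_x$. This completes the induction.

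So $\gamma$ preserves the rooted spine, and it permutes the pieces together with their ordered lists of neighbours. It therefore preserves $c$ on the pieces, and it preserves all letters. Hence it also preserves $c$ on the spine.
\end{proof}

\section{Extremal examples}\label{sec:examples}

We finish by proving the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:dist}. Both come from the following construction.

\begin{exmp}\label{ex:chain}
Let $J$ be a finite connected graph in which two vertices $x,y$ have degree $\delta-1$ and all others have degree $\delta$. Let $\Lambda$ be the group of automorphisms of $J$ fixing $x$ and $y$. Form a \emph{chain} from $\ell$ copies of $J$ by joining $y$ in each copy to $x$ in the next. Take $M>\delta$ chains and two new vertices $u,v$. Join $u$ to the first $x$, and $v$ to the last $y$, of every chain. The resulting graph $G$ has minimum degree $\delta$. The edges between consecutive copies of $J$ are bridges of the chain, and they are determined by the sizes of the parts they separate. Hence the automorphisms of $G$ fixing $u$ and $v$ form the group $\Lambda^\ell\wr S_M$.
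\end{exmp}

\begin{lem}\label{lem:chain}
Suppose that $\Lambda$ has $m$ orbits on the $k$-vertex colourings of $J$ and $m'$ orbits on its $q$-edge colourings. If $m>qm'$ and $m\geq2$, then some graph $G$ from Example~\ref{ex:chain} has a $k$-vertex colouring with no less symmetric $q$-edge colouring. If the same inequalities hold for the numbers of free orbits, then some such $G$ has $D(G)\leq k$ and $D'(G)>q$.
\end{lem}

\begin{proof}
Choose $\ell$ so large that $M=m^\ell$ exceeds both $\delta$ and $q(qm')^\ell$. Give the chains vertex colourings from pairwise different $\Lambda^\ell$-orbits, and give $u$ and $v$ different colours. The colourings of the edges meeting a chain form only $q(qm')^\ell$ orbits. So every $q$-edge colouring of $G$ is preserved by an automorphism swapping two chains, and the vertex colouring is not.

For the second assertion use free orbits only. The vertex colouring is then distinguishing. A distinguishing edge colouring would need $M$ different free orbits, and there are too few.
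\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $q=\lceil(k+\tau)^{2/\delta}\rceil-1$, and let $J$ be $K_{\delta,\delta}$ with an edge $xy$ removed. Then $\Lambda=S_{\delta-1}\times S_{\delta-1}$, and $m=k^2\binom{k+\delta-2}{\delta-1}^2$. Thus
\[
m|\Lambda|=k^{2\delta}\prod_{i=0}^{\delta-2}(1+i/k)^2=(k+\tau)^{2\delta}\bigl(1+O(k^{-2})\bigr).
\]
Every non-trivial element of $\Lambda$ moves a vertex of degree $\delta$ to a non-neighbour. It therefore preserves at most a fraction $q^{-\delta}$ of the edge colourings, and Burnside's lemma gives $qm'|\Lambda|=q^{\delta^2}(1+O(k^{-2}))$. By Lemma~\ref{lem:gap} we have $(k+\tau)^2-q^\delta\to\infty$. So $m>qm'$ for large $k$, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dist}]
Let $k\geq2$ and $q=\lfloor k^{2/\delta}\rfloor$. Take a connected $(\delta-1)$-regular graph $H$ on $n>2\delta$ vertices. If $\delta=3$, it is a cycle. If $\delta\geq4$, choose it with trivial automorphism group. This is possible because, for fixed $d\geq3$, almost all $d$-regular graphs are connected and have trivial automorphism group \cite{MW}.

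Form the prism $H\mathbin\square K_2$, and call the edges between the two copies of $H$ \emph{rungs}. A connected graph $H$ with no Cartesian factor $K_2$ satisfies $\Aut(H\mathbin\square K_2)=\Aut H\times\mathbb Z_2$ by \cite{Sa}, and this applies here. Subdivide $\delta-1$ rungs once each, taking consecutive rungs if $\delta=3$. Obtain $J$ by joining all pairs of new vertices except one pair $x,y$.

The new vertices are $x$, $y$ and their common neighbours. So every element of $\Lambda$ comes from an automorphism of the prism which preserves the two rungs subdivided by $x$ and $y$. The only non-trivial element of $\Lambda$ is therefore the swap of the two copies of $H$. It exchanges $n$ pairs of vertices and $j=(\delta-1)(n+2)/2<\delta n/2$ pairs of edges. The numbers $m$ and $m'$ of free orbits thus satisfy
\[
2m=k^{|V(J)|}(1-k^{-n})\qquad\text{and}\qquad2qm'=q^{\delta|V(J)|/2}(1-q^{-j}).
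\]
Since $q^{\delta/2}\leq k$ and $q^j<k^n$, we have $m>qm'$. Lemma~\ref{lem:chain} now gives a graph with $D(G)\leq k$ and $D'(G)\geq q+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M.~O. Albertson and K.~L. Collins. Symmetry breaking in graphs. \emph{Electron. J. Combin.}, 3(1):R18, 1996.

\bibitem{AS} S.~Alikhani and S.~Soltani. The distinguishing index of graphs with at least one cycle is not more than its distinguishing number. arXiv:1710.08143.

\bibitem{AlS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{ACD} V.~Arvind, C.~T. Cheng, and N.~R. Devanur. On computing the distinguishing numbers of planar graphs and beyond: a counting approach. \emph{SIAM J. Discrete Math.}, 22:1297--1324, 2008.

\bibitem{D} R.~Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{IKPS} W.~Imrich, R.~Kalinowski, M.~Pil\'sniak, and M.~H. Shekarriz. Bounds for distinguishing invariants of infinite graphs. \emph{Electron. J. Combin.}, 24(3), 2017. arXiv:1910.12107.

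\bibitem{IKPW} W.~Imrich, R.~Kalinowski, M.~Pil\'sniak, and M.~Wo\'zniak. The distinguishing index of connected graphs without pendant edges. \emph{Ars Math. Contemp.}, 18:117--126, 2020.

\bibitem{KP} R.~Kalinowski and M.~Pil\'sniak. Distinguishing graphs by edge-colourings. \emph{European J. Combin.}, 45:124--131, 2015.

\bibitem{KS} J.~Kwa\'sny and M.~Stawiski. Distinguishing regular graphs from lists. arXiv:2207.14728.

\bibitem{L} F.~Lehner. Breaking graph symmetries by edge colourings. \emph{J. Combin. Theory Ser. B}, 127:205--214, 2017.

\bibitem{LS} F.~Lehner and S.~M. Smith. On symmetries of edge and vertex colourings of graphs. arXiv:1807.01116.

\bibitem{LWZ} H.~Lei, Y.~Wang, and Y.~Zhao. Colorings breaking prescribed families of graph automorphisms. arXiv:2611.02762.

\bibitem{MW} B.~D. McKay and N.~C. Wormald. Automorphisms of random graphs with specified vertices. \emph{Combinatorica}, 4:325--338, 1984.

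\bibitem{RS} A.~Russell and R.~Sundaram. A note on the asymptotics and computational complexity of graph distinguishability. \emph{Electron. J. Combin.}, 5:R23, 1998.

\bibitem{Sa} G.~Sabidussi. Graph multiplication. \emph{Math. Z.}, 72:446--457, 1960.

\bibitem{Si} C.~L. Siegel (under the pseudonym X). The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\dots+k$. \emph{J. London Math. Soc.}, 1:66--68, 1926.

\end{thebibliography}

\end{document}
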